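\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\sE}{\mathsf E}
\newcommand{\sD}{\mathsf D}
\newcommand{\sn}{\mathsf n}
\newcommand{\eps}{\epsilon}
\newcommand{\bc}{\beta_c}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Uniform convergence and KPZ relation up to criticality]{Gaussian Free Fields in $\R^4$ up to Criticality: Uniform Convergence, Exact Rate and KPZ Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $\gamma^2<2\pi^2$, Chen and Jakobson obtained the measure ``$e^{2\gamma\theta(x)}dx$'' of the Gaussian free field on $\R^4$ from spherical averages along a geometric sequence of radii, and proved a KPZ relation for it.

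We show that their approximations converge almost surely as the radius $\eps=e^{-t}$ tends to zero continuously, uniformly over all $\gamma\ge0$. The limit is nonzero exactly when $\gamma<4\pi$. We find the exact speed of this convergence: the uniform error is $O(\psi(t)/\sqrt t)$ if and only if $\int^\infty dt/(t\psi(t))<\infty$, and the lower limit of $\sqrt t$ times the error is an explicit multiple of the critical measure. We also extend the KPZ relation to $0<\gamma\le4\pi$, for positive exponents when $\gamma=4\pi$, and prove its converse. The results hold in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

The formula of Knizhnik, Polyakov and Zamolodchikov \cite{KPZ} compares the size of a set in Euclidean geometry with its size in a random geometry. Duplantier and Sheffield \cite{DS} proved it for the exponential of the planar Gaussian free field (GFF). Chen and Jakobson \cite{CJ} took up the GFF $\theta$ of the operator $(I-\Delta)^2$ on $\R^4$. They combined the spherical average of $\theta$ and its radial derivative into an approximation $\mathcal I(h_{\mu^x_\eps})$ of $2\theta(x)$, with variance $G(\eps)$, and considered
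\[
m^\gamma_\eps(dx)=\exp\Big(\gamma\,\mathcal I(h_{\mu^x_\eps})-\frac{\gamma^2}2G(\eps)\Big)dx .
\]
They have two main results, both for a fixed $\gamma$ with $0<\gamma^2<2\pi^2$. First, $m^\gamma_\eps$ converges almost surely along a geometric sequence of radii \cite[Theorem 5]{CJ}. Second, a bounded set with Euclidean scaling exponent $\kappa$ has a quantum scaling exponent $K$ under the limit, and \cite[Theorem 9]{CJ}
\begin{equation}\label{eq:kpz4}
\kappa=\Big(1-\frac{\gamma^2}{16\pi^2}\Big)K+\frac{\gamma^2}{16\pi^2}K^2 .
\end{equation}

These measures belong to Kahane's multiplicative chaos \cite{Kah}, whose critical point here is $\gamma=4\pi$. Below the critical point, mollified approximations are known to converge in probability \cite{Ber,Sha}, and almost surely for the planar GFF \cite{SW}, and the limit is analytic in the parameter \cite{JSW}. The critical measure was constructed in \cite{DRSV1,DRSV2}. It is the limit in probability of renormalized mollified approximations \cite{JS,Pow1,JSW,Lac} and of renormalized subcritical measures \cite{APS,Pow2}. The KPZ relation for Hausdorff dimension is known in every dimension, below \cite{RV} and at \cite{DRSV2} the critical point.

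In this article we treat all values of $\gamma$ together. Write $t=\log(1/\eps)$. We prove (Section 3, Theorem \ref{thm:con}) that, outside a single null set, there are measures $m^\gamma$ such that
\[
\Err_\eps(f)\equiv\sup_{\gamma\ge0}|m^\gamma_\eps(f)-m^\gamma(f)|\longrightarrow0\quad\text{as }\eps\downarrow0,\text{ for all }f\in C_c(\R^4).
\]
They vanish for $\gamma\ge4\pi$ and have full support for $\gamma<4\pi$, and so does the critical measure $m^*=\lim_{\gamma\uparrow4\pi}m^\gamma/(4\pi-\gamma)$. Our main result (Section 4, Theorem \ref{thm:rate}) gives both almost sure envelopes of the error. If $f\ge0$ is H\"older continuous and nonzero, and $\psi$ satisfies the usual monotonicity conditions, then
\[
\liminf_{\eps\downarrow0}\sqrt t\,\Err_\eps(f)=\sqrt\pi\,m^*(f),
\]
\[
\Err_\eps(f)=O\Big(\frac{\psi(t)}{\sqrt t}\Big)\iff\int^\infty\frac{dt}{t\psi(t)}<\infty .
\]
Thus the error is $O(t^{-1/2}\log^{1+\eta}t)$ for every $\eta>0$, and is not $O(t^{-1/2}\log t)$. Finally (Section 4, Theorem \ref{thm:kpz}), for $0<\gamma\le4\pi$ and $(\kappa,K)$ satisfying \eqref{eq:kpz4}, a set has Euclidean exponent $\kappa$ \emph{if and only if} it has quantum exponent $K$. At $\gamma=4\pi$ we use $m^*$ and assume $\kappa>0$.

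The case $\psi=1$ shows that the Seneta--Heyde approximation $\sqrt t\,m^{4\pi}_\eps$ almost surely does not converge, as anticipated in \cite[\S2.5]{Pow2}. For the critical martingale of a branching random walk this is due to A\"id\'ekon and Shi \cite{AS}, and the corresponding integral test is due to Hu \cite{Hu}. These are the closest precedents of Theorem \ref{thm:rate}. They concern one martingale at one parameter, whereas $m^\gamma_\eps$ is not a martingale and we take a supremum over $\gamma$. The almost sure existence of the limit defining $m^*$, which we obtain along the way, is of the type conjectured in \cite[Conjecture 1.12]{CP}; see \cite{Mad,CP} for branching processes. In Theorem \ref{thm:kpz}, the direct implication for $\gamma<4\pi$ is the expected counterpart of the planar theorem \cite{DS,Aru}. The new points there are the critical value and the converse.

The proof starts from the difference $m^\gamma_\eps-m^{8\pi-\gamma}_\eps$. Uniformly in $\gamma\le4\pi$, this reflected approximation is within $t^{-1+o(1)}$ of $m^\gamma$, which reduces the uniform error to the single quantity $m^{4\pi}_\eps(f)$. We then show that this quantity has the same upper functions as a continuous martingale. As in \cite{AS,DRSV1} we use barriers and ballot estimates, and as in \cite{JSW,Lac} we work first with a $\star$-scale invariant field. Section 2 introduces that field and Section 3 constructs the measures. Section 4 states the rate and the KPZ relation, which are proved in Section 5. Section 6 deals with other fields, and the routine computations are in the appendix.

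\section{Spherical Averages and a Reference Field}

Fix $d\ge1$ and put $\bc=\sqrt{2d}$. The letters $C,c$ denote positive constants that do not depend on the scale. Let $X$ be the centered Gaussian field on $\R^d$ with covariance operator $c_d(I-\Delta)^{-d/2}$, where $c_d=(2\pi)^d/|S^{d-1}|$. Its covariance kernel is $K_0(|x-y|)$.

Since the average in \cite{CJ} involves a derivative, we allow distributions as mollifiers. Let $\mathcal P$ be a compact convex subset of a finite dimensional space of real distributions supported in the closed unit ball. We assume that $\hat\rho(0)=1$ for $\rho\in\mathcal P$, and that for some $a\in(0,\frac12)$ the norm
\[
\|\rho\|=\sup_\xi(1+|\xi|)^a|\hat\rho(\xi)|
\]
is finite on that space. Given $\rho_\eps\in\mathcal P$ and $c_\eps=1+O(\eps)$, both continuous in $\eps$, set
\[
X_\eps(x)=c_\eps\langle X(x+\eps\,\cdot),\rho_\eps\rangle .
\]
Such pairings are Paley--Wiener integrals, and we always use their continuous versions.

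This includes the setting of \cite{CJ}. There $d=4$, $X=2\sqrt2\pi\theta$, and $\mu^x_\eps=f_1(\eps)\sigma^x_\eps+f_2(\eps)\,d\sigma^x_\eps$, where $\sigma^x_\eps$ is the spherical average and $d\sigma^x_\eps$ is its derivative in $\eps$. The formulas in the appendix of \cite{CJ} give $f_1=2+O(\eps^2)$ and $f_2=-\eps+O(\eps^3)$. The Fourier transforms of $\sigma^0_1$ and $d\sigma^0_1$ are $2J_1(|\xi|)/|\xi|$ and $-2J_2(|\xi|)$, both $O(|\xi|^{-1/2})$. With $c_\eps=f_1/2$ and $\rho_\eps=\sigma^0_1+\frac{f_2}{\eps f_1}d\sigma^0_1$ we therefore have
\begin{equation}\label{eq:dict}
\gamma\,\mathcal I(h_{\mu^x_\eps})=\beta X_\eps(x),\qquad\beta=\frac{\gamma}{\sqrt2\pi},
\end{equation}
and $\beta=\bc$ corresponds to $\gamma=4\pi$.

To define the reference field, take a smooth, nonnegative, radially nonincreasing $\phi$ supported in $B_{1/2}(0)$ with $\|\phi\|_2=1$, and let $k=\phi*\phi$. Let $Y_s(x)$ be the centered Gaussian process with
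\[
\E[Y_s(x)Y_{s'}(x')]=\int_0^{s\wedge s'}k(e^u(x-x'))\,du,
\]
and let $(\F_s)$ be its filtration. Each $Y_s$ is smooth, each $Y_\cdot(x)$ is a Brownian motion, and $Y_\infty$ exists as a distribution. The increments after time $s$ are independent of $\F_s$ and have range of dependence $e^{-s}$. For $z=(x,r,\eps,\rho)\in\R^d\times[0,1]^2\times\mathcal P$ with $\ell\equiv r\vee\eps>0$, put
\[
Y(z)=\langle Y_{\log(1/r)}(x+\eps\,\cdot),\rho\rangle,\qquad v(z)=\Var Y(z).
\]
Thus $\eps=0$ gives the martingale approximation of $Y_\infty$, and $r=0$ gives the mollified one.

Let $\Gamma$ be a closed cube of side at most 1. For $n\ge1$, let $\mathcal Q_n$ be its division into $\lceil e^n\rceil^d$ equal cubes. For $Q\in\mathcal Q_n$ with center $x_Q$, set $Y_Q=Y_n(x_Q)$ and
\begin{gather*}
\mathcal Z_Q=\{z:x\in Q,\ e^{-n-1}\le\ell\le e^{-n}\},\\
d_n(z,z')=e^n(|x-x'|+|r-r'|+|\eps-\eps'|)+\|\rho-\rho'\|,\\
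O_Q=\sup_{z\ne z'\in\mathcal Z_Q}\frac{|Y(z)-Y(z')|}{(1\wedge d_n(z,z'))^{a/5}} .
\end{gather*}
In particular $|Y(z)-Y_Q|\le O_Q$ on $\mathcal Z_Q$. The next two lemmas are proved in the appendix.

\begin{lem}\label{lem:reg}
(1) For $Q\in\mathcal Q_n$, $z,z'\in\mathcal Z_Q$ and any $z''$,
\[
|\E[(Y(z)-Y(z'))Y(z'')]|\le Cd_n(z,z')^{a/2}.
\]
Hence $|v(z)-v(z')|\le Cd_n(z,z')^{a/2}$ and $|v(z)-n|\le C_0$.

(2) $O_Q\le O'_Q+C|Y_Q|/n$, where $O'_Q$ is independent of $Y_Q$ and $\E e^{c(O'_Q)^2}\le C$.

(3) Fix $(r,\eps,\rho)$. The processes $s\mapsto Y(x,e^{-s},\eps,\rho)$, $0\le s\le\log(1/r)$, are continuous martingales. The bracket of those at $x$ and $x'$ has a density which is at most $C(1\wedge(e^{-s}/\ell))^{2a}$ in absolute value and vanishes if $|x-x'|>e^{-s}+2\eps$.
\end{lem}

\begin{lem}\label{lem:couple}
One can couple $X$ and $Y$ so that, almost surely, with $z=(x,0,\eps,\rho_\eps)$,
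\begin{equation}\label{eq:couple}
X_\eps(x)=Y(z)+R(x)+O(\eps^\alpha),\qquad\Var X_\eps(x)=v(z)+g(x)+O(\eps^\alpha)
\end{equation}
locally uniformly in $x$, where $\alpha>0$ and $R,g$ are locally H\"older continuous. In fact $R$ is a stationary Gaussian field and $g$ is constant.
\end{lem}

All our densities are built from two functions of $(y,v)\in\R^2$. With $V=\bc v-y$, they are
\begin{equation}\label{eq:ED}
\sE_\beta=e^{\beta y-\beta^2v/2},\qquad
\sD_\delta=\frac{\sE_{\bc-\delta}-\sE_{\bc+\delta}}{2\delta}=\frac{\sinh(\delta V)}{\delta}e^{-\delta^2v/2}\,\sE_{\bc},
\end{equation}
where $\sD_0=V\sE_{\bc}$. Both solve $\partial_v\Phi+\frac12\partial_y^2\Phi=0$. Note that
\begin{equation}\label{eq:super}
\sE_{\bc+\delta}\le e^{-\delta^2v/2}\,\sE_{\bc}\qquad\text{if }V\ge0,\ \delta\ge0 .
\end{equation}

We will use the following known facts, from \cite{Kah} when $\beta<\bc$ and from \cite{DRSV1,DRSV2} when $\beta=\bc$. Fix $\beta\in[0,\bc]$. The measures $\sE_\beta(Y_s(x),s)dx$ if $\beta<\bc$, and $\sD_0(Y_s(x),s)dx$ if $\beta=\bc$, converge weakly almost surely to a measure $m_Y$ of full support. One has $\E[m_Y(A)^p]<\infty$ for bounded $A$ and $0<p<1$. For each $s$,
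\begin{equation}\label{eq:star}
m_Y(dx)=\sE_\beta(Y_s(x),s)\,m^{(s)}_Y(dx),
\end{equation}
where $m^{(s)}_Y$ is built in the same way from $Y_{s+\cdot}-Y_s$, so that $e^{ds}m_Y^{(s)}(e^{-s}\,\cdot)$ has the law of $m_Y$. We also use the ballot estimates for a standard Gaussian random walk $(S_j)$, which are recalled in the appendix: for $b,u\ge1$,
\begin{equation}\label{eq:ballot}
\P\big(\min_{j\le n}S_j\ge-b\big)\le\frac{Cb}{\sqrt n},\qquad
\P\big(\min_{j\le n}S_j\ge-b,\ S_n\le u\big)\le\frac{Cb(b+u)^2}{n^{3/2}} .
\end{equation}

\section{Construction of the Random Measures}

For $\beta\ge0$ and $0\le\delta\le\bc$, define
\[
M^\beta_\eps(dx)=\sE_\beta(X_\eps(x),\Var X_\eps(x))dx,\qquad N^\delta_\eps(dx)=\sD_\delta(X_\eps(x),\Var X_\eps(x))dx .
\]
Under \eqref{eq:dict}, $M^\beta_\eps=m^\gamma_\eps$. We first study the analogous integrals for $Y$. Throughout this section $\Phi$ is either $\sD_\delta$ with $0\le\delta\le\bc$, or $\sE_{\bc}$, in which case we set $\delta=0$. Let
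\[
H(y,v)=(1+|\bc v-y|)\,e^{y_+^2/(2v)} .
\]
This one function controls every $\Phi$: the appendix shows that, for $v\ge1$,
\begin{equation}\label{eq:H}
(1+\delta\sqrt v)|\Phi|+|\partial_y\Phi|\le CH,\qquad|\partial_v\Phi|+|\partial_\delta\Phi|\le C(v+|y|)^2H .
\end{equation}
For $Q\in\mathcal Q_n$, put $U_Q=\bc n-Y_Q$ and define the weight
\[
w_Q=(1+|U_Q|)\exp\Big(C_1(1+O_Q)+\frac{(Y_Q)_+^2}{2n}-dn\Big).
\]
We choose $C_1$ so that, whenever $n$ is large and $|Y_Q|+O_Q\le2\bc n$,
\begin{equation}\label{eq:dom}
e^{-dn}H(y,v)\le w_Q\qquad\text{for }|y-Y_Q|\le O_Q,\ |v-n|\le C_0 .
\end{equation}
This is possible because $y_+^2/(2v)-(Y_Q)_+^2/(2n)\le C(1+O_Q)$ in this range.

The first lemma says that the cubes of non-negligible weight have small total weight. Below, $T$ runs over the powers of 2, and $\sum^T$ denotes the sum over all $Q\in\mathcal Q_n$ with $T\le n\le4T$.

\begin{lem}\label{lem:weights}
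Fix $p\ge1$ and $\eta\in(0,\frac12)$. Let $\mathcal G_T$ be the event that
\begin{itemize}
\item[(a)] $|Y_Q|+O_Q\le\bc n+2\log T$ for all $1\le n\le4T$ and $Q\in\mathcal Q_n$;
\item[(b)] $\sum^Tw_Q\le T^3$;
\item[(c)] $\sum^Tw_Q\one\{w_Q\ge T^{-p}\}\le T^{-1/2+\eta}$.
\end{itemize}
Almost surely $\mathcal G_T$ holds for all large $T$.
\end{lem}

\begin{proof}
Lemma \ref{lem:reg}(2) gives $\E e^{\bc(|Y_Q|+O_Q)}\le Ce^{dn}$. Since $\bc^2=2d\ge1$, a given cube violates (a) with probability at most $Ce^{-dn}T^{-2}$. So (a) fails with probability at most $C/T$.

The factor $e^{(Y_Q)_+^2/2n}$ is absorbed by the Gaussian density of $Y_Q$. Hence, for $\lambda\ge0$,
\begin{equation}\label{eq:crude}
\E\big[w_Q;\ |Y_Q|\le2\bc n,\ O'_Q\ge\lambda\big]\le Ce^{-dn}n^{3/2}e^{-c\lambda^2}.
\end{equation}
Taking $\lambda=0$, the probability that (a) holds and (b) fails is at most $CT^{-1/2}$.

We now bound the expectation of the sum in (c) on the event (a). By \eqref{eq:crude}, the cubes with $O'_Q\ge(\log T)^{2/3}$ contribute $O(1/T)$. For the others, $e^{C_1(1+O_Q)}=T^{o(1)}$, so $w_Q\ge T^{-p}$ forces $Y_Q>0$. In that case
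\[
\frac{Y_Q^2}{2n}-dn=-\bc U_Q+\frac{U_Q^2}{2n},
\]
which is at most $-\bc U_Q/2$ if $U_Q\ge0$. It follows that $|U_Q|\le C\log T$, and then
\[
w_Q\le T^{o(1)}e^{-\bc U_Q}=T^{o(1)}e^{-dn}\,\sE_{\bc}(Y_Q,n).
\]
Under the probability measure with density $\sE_{\bc}(Y_Q,n)$, the sequence $S_j=\bc j-Y_j(x_Q)$, $j\le n$, is a standard Gaussian random walk with $S_n=U_Q$. On (a) it stays above $-2\log T$. By \eqref{eq:ballot}, each cube contributes at most $e^{-dn}T^{-3/2+o(1)}$, and the total is at most $T^{-1/2+o(1)}$. So the probability that (a) holds and (c) fails is at most $T^{-\eta+o(1)}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

Now put
\[
Z_{r,\eps,\rho}(\Phi,f)=\int_\Gamma f(x)\,\Phi(Y(z),v(z))\,dx,\qquad z=(x,r,\eps,\rho).
\]

\begin{lem}\label{lem:core}
Fix $\alpha\in(0,1)$ and $\eta\in(0,\frac12)$. Almost surely the following hold as $\ell=r\vee\eps=e^{-t}$ tends to 0.

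(1) $\bc v(z)-Y(z)\to\infty$, uniformly in $x\in\Gamma$ and $\rho\in\mathcal P$.

(2) There are numbers $Z(\Phi,f)$ such that, uniformly in $\Phi$, $\rho$ and $\|f\|_{C^\alpha(\Gamma)}\le1$,
\[
(1+\delta\sqrt t)\,|Z_{r,\eps,\rho}(\Phi,f)-Z(\Phi,f)|=O(t^{-1/2+\eta}).
\]
Moreover $Z(\sE_{\bc},f)=0$.
\end{lem}

\begin{proof}
Let $q=50/a$ and apply Lemma \ref{lem:weights} with $p=7+qd/\alpha$. On $\mathcal G_T$, every weight with $T\le n\le4T$ is at most $T^{-1/2+\eta}$. For $z\in\mathcal Z_Q$, $y=Y(z)$ and $v=v(z)$, \eqref{eq:dom} then gives
\[
\frac{(\bc v-y_+)(\bc v+y_+)}{2v}=dv-\frac{y_+^2}{2v}\ge\big(\tfrac12-\eta\big)\log T-C .
\]
For large $T$ this forces $y_+<\bc v$, so the left side is at most $\bc(\bc v-y)$. This proves (1).

For (2), first fix all the parameters, with $\ell\in(e^{-m-1},e^{-m}]$ for an integer $m\in[2T,4T)$. Let $I_n=[n,n+1]$ for $T\le n<m$ and $I_m=[m,\log(1/r)]$. If $s\in I_n$ and $x\in Q\in\mathcal Q_n$, then $z_s=(x,e^{-s},\eps,\rho)$ lies in $\mathcal Z_Q$. Define
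\[
Z_Q(s)=\int_Qf(x)\Phi(Y(z_s),v(z_s))dx,\qquad A_Q(s)=\int_QH(Y(z_s),v(z_s))dx .
\]
By It\^o's formula $Z_Q$ is a continuous martingale, and on $\mathcal G_T$ we have $A_Q(s)\le w_Q$. By Lemma \ref{lem:reg}(3) and \eqref{eq:H}, for $Q,Q'\in\mathcal Q_n$ and $s\in I_n$,
\begin{equation}\label{eq:bracket}
|d\langle Z_Q,Z_{Q'}\rangle_s|\le Ce^{-2a(s-n)}A_Q(s)A_{Q'}(s)\one\{\dist(Q,Q')\le3e^{-n}\}\,ds .
\end{equation}

Let $\tau_Q$ be the first $s\in I_n$ with $A_Q(s)\ge T^{-p}$, or the right endpoint of $I_n$ if there is none. The sum
\[
\mathcal M=\sum_{n=T}^m\sum_{Q\in\mathcal Q_n}\big(Z_Q(\tau_Q)-Z_Q(n)\big)
\]
is the terminal value of a continuous martingale started at 0. In \eqref{eq:bracket} each cube interacts with boundedly many others, and before $\tau_Q$ we have $A_Q(s)^2\le T^{-p}w_Q$ on $\mathcal G_T$. So on $\mathcal G_T$ the total bracket is at most $CT^{3-p}$. The exponential martingale inequality gives
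\begin{equation}\label{eq:expo}
\P(|\mathcal M|>1/T,\ \mathcal G_T)\le2\exp(-cT^{p-5}).
\end{equation}
Without the stopping, the sum would equal $Z_{r,\eps,\rho}-Z_{e^{-T},\eps,\rho}$. On $\mathcal G_T$, stopping affects only terms with $w_Q\ge T^{-p}$, and by \eqref{eq:H} it changes each by at most $Cw_Q/(1+\delta\sqrt T)$. Therefore, on $\mathcal G_T\cap\{|\mathcal M|\le1/T\}$,
\begin{equation}\label{eq:block}
|Z_{r,\eps,\rho}-Z_{e^{-T},\eps,\rho}|\le\frac{CT^{-1/2+\eta}}{1+\delta\sqrt T} .
\end{equation}

Next we let the parameters vary. For each $m$, choose a net of mesh $T^{-q}$ for $(e^mr,e^m\eps,\rho,\delta,f)$, using the uniform norm for $f$. It can be taken to have at most $\exp(CT^{qd/\alpha}\log T)$ points. By \eqref{eq:expo} and our choice of $p$, almost surely \eqref{eq:block} holds on all these nets for all large $T$. Move from an arbitrary parameter to the nearest net point. Since $O_Q\le CT$ on $\mathcal G_T$, the values $Y(z)$ and $v(z)$ in each of the two integrals change by at most $CT^{-9}$. By \eqref{eq:H}, \eqref{eq:dom} and (b), each integral changes by at most $CT^{-9}T^2T^3=CT^{-4}$. So \eqref{eq:block} holds for all parameters.

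Since $e^T\eps\le e^{-T}$, the same continuity estimate allows us to replace $Z_{e^{-T},\eps,\rho}$ in \eqref{eq:block} by $Z_{e^{-T},0,\rho}$, which does not depend on $\rho$. The case $(r,\eps)=(e^{-2T},0)$ shows that $Z_{e^{-T},0,\rho}$ converges along the powers of 2, and summing a geometric series gives the stated rate. Finally, $Z(\sE_{\bc},f)=0$ follows from (1) and $\sE_{\bc}=\sD_0/V$.
\end{proof}

\begin{thm}\label{thm:con}
Almost surely there are Radon measures $N^\delta$, $0\le\delta\le\bc$, all of full support and weakly continuous in $\delta$, with the following properties. Put $M^\beta=2(\bc-\beta)N^{\bc-\beta}$ for $0\le\beta<\bc$, and $M^\beta=0$ for $\beta\ge\bc$. As $\eps=e^{-t}\downarrow0$:

(1) For every $f\in C_c(\R^d)$,
\[
\sup_{\beta\ge0}|M^\beta_\eps(f)-M^\beta(f)|\to0,\qquad\sup_{0\le\delta\le\bc}|N^\delta_\eps(f)-N^\delta(f)|\to0 .
\]

(2) For every H\"older continuous $f\in C_c(\R^d)$ and every $\eta>0$,
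\begin{equation}\label{eq:Nrate}
\sup_{0\le\delta\le\bc}(1+\delta\sqrt t)\,|N^\delta_\eps(f)-N^\delta(f)|=O(t^{-1/2+\eta}),
\end{equation}
and, uniformly in $0\le\beta\le\bc$,
\begin{equation}\label{eq:reflect}
M^\beta_\eps(f)-M^\beta(f)=M^{2\bc-\beta}_\eps(f)+O(t^{-1+\eta}).
\end{equation}
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:core} to all rational $\Gamma,\alpha,\eta$. By a partition of unity we may assume that $f$ is supported inside one cube. By Lemma \ref{lem:core}(1) and \eqref{eq:couple}, for small $\eps$ we have $V>0$ on $\Gamma$, both for $Y$ and for $X$. So all the densities $\sD_\delta$ are eventually positive, and $Z(\sD_\delta,\cdot)$ is given by a Radon measure $N^\delta_Y$. Define $N^\delta=\sE_{\bc-\delta}(R,g)N^\delta_Y$.

We insert \eqref{eq:couple} into the identity
\[
\sD_\delta(y+y',v+v')=\sD_\delta(y,v)\sE_{\bc-\delta}(y',v')+\sE_{\bc+\delta}(y,v)\sD_\delta(y',v'),
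\]
with $(y,v)=(Y(z),v(z))$, and integrate against $f$. The first term gives
\[
Z_{0,\eps,\rho_\eps}\big(\sD_\delta,f\,\sE_{\bc-\delta}(R,g)\big)+O(\eps^\alpha).
\]
The test functions here are random, but they form a bounded subset of a H\"older space, so Lemma \ref{lem:core}(2) applies to them. By \eqref{eq:super}, the second term gives at most
\[
Ce^{-\delta^2t/2}Z_{0,\eps,\rho_\eps}(\sE_{\bc},1)=O(e^{-\delta^2t/2}t^{-1/2+\eta})
\]
in absolute value. This proves \eqref{eq:Nrate}. Then \eqref{eq:reflect} follows from
\[
M^{\bc-\delta}_\eps-M^{\bc-\delta}=M^{\bc+\delta}_\eps+2\delta(N^\delta_\eps-N^\delta).
\]
By \eqref{eq:super} and \eqref{eq:couple}, $\sup_{\beta\ge\bc}M^\beta_\eps(\Gamma)=M^{\bc}_\eps(\Gamma)$ for small $\eps$, and this tends to 0. So (1) holds for H\"older $f$. It extends to continuous $f$ because the measures are positive with uniformly bounded masses. Uniform convergence gives continuity in $\delta$.

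It remains to prove full support for all $\delta$ at once. For fixed $\delta$, the case $\eps=0$ of Lemma \ref{lem:core} identifies $N^\delta_Y$ with a constant multiple of the measure $m_Y$ of parameter $\bc-\delta$. By continuity, \eqref{eq:star} holds for all the $N_Y^\delta$ simultaneously. Also by continuity, each $\delta_0$ has a neighborhood $J$ in $[0,\bc]$ such that
\[
\P\big(N^\delta_Y(B_1(0))>0\text{ for all }\delta\in J\big)\ge\tfrac12 .
\]
As $s\to\infty$, a given ball contains arbitrarily many balls of radius $e^{-s}$ at mutual distances larger than $e^{-s}$. By \eqref{eq:star} and independence, it is almost surely charged by every $N^\delta_Y$, $\delta\in J$. Finitely many such $J$ cover $[0,\bc]$.
\end{proof}

We call $M'=N^0$ the \emph{critical measure}. It is the almost sure limit both of the derivative approximations $N^0_\eps$ and of $M^\beta/(2(\bc-\beta))$ as $\beta\uparrow\bc$. In the notation of the introduction, $m^*=\frac{\sqrt2}{\pi}M'$.

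\section{Exact Rate and KPZ Relation}

Formula \eqref{eq:reflect} says that the error at a subcritical parameter is, up to a small remainder, the approximation itself at the reflected parameter. This leads to sharp information on
\[
\Err_\eps(f)=\sup_{\beta\ge0}|M^\beta_\eps(f)-M^\beta(f)| .
\]
We call $\psi:[1,\infty)\to(0,\infty)$ \emph{admissible} if $\psi$ is nondecreasing and $h(t)=\psi(t)/\sqrt t$ is nonincreasing.

\begin{thm}\label{thm:rate}
Let $f\in C_c(\R^d)$ be nonnegative, nonzero and H\"older continuous, and let $\psi$ be admissible. Almost surely, as $\eps=e^{-t}\downarrow0$:

(1) $\Err_\eps(f)=M^{\bc}_\eps(f)+O(t^{-1+\eta})$ for every $\eta>0$;

(2) $\liminf\sqrt t\,\Err_\eps(f)=\sqrt{2/\pi}\,M'(f)$;

(3) $\limsup\sqrt t\,\Err_\eps(f)/\psi(t)$ is finite if $\int_1^\infty\frac{dt}{t\psi(t)}<\infty$, and is infinite otherwise.
\end{thm}

For a continuous martingale, a test like (3) comes from optional stopping. The next lemma transfers it to the mollified field. Define measures on $\Gamma$ by
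\[
L_s(dx)=\sE_{\bc}(Y_s(x),s)dx,\qquad\tilde L_s(dx)=\sE_{\bc}(Y(z),v(z))dx,\quad z=(x,0,e^{-s},\rho_{e^{-s}}).
\]
When such a measure is written without an argument, we mean its total mass.

\begin{lem}\label{lem:compare}
Let $\psi$ be admissible and $h(s)=\psi(s)/\sqrt s$. The events $\{L_s=O(h(s))\}$ and $\{\tilde L_s=O(h(s))\}$, as $s\to\infty$, agree up to a null set.
\end{lem}

We turn to the KPZ relation. Fix $0<\beta\le\bc$. Let $m=M^\beta$ if $\beta<\bc$, and $m=M'$ if $\beta=\bc$. Let $D\subseteq\R^d$ be a nonempty bounded Borel set, with open $r$-neighborhood $D_r$. Following \cite{DS,CJ}, its \emph{isothermal $\Lambda$-neighborhood} is\footnote{In \cite{CJ} the radius $r_\Lambda$ is in addition set to zero outside an auxiliary event that is adapted to small $\gamma$. We do not make this modification.}
\[
D^\Lambda=D\cup\{x:\dist(x,D)<r_\Lambda(x)\},\qquad r_\Lambda(x)=\sup\{r\ge0:m(B_r(x))\le\Lambda\}.
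\]
The Euclidean and quantum scaling exponents of $D$ are the following limits, when they exist:
\[
\kappa=\lim_{r\downarrow0}\frac{\log\vol(D_r)}{\log r^d},\qquad K=\lim_{\Lambda\downarrow0}\frac{\log\E[m(D^\Lambda)]}{\log\Lambda}.
\]

The proofs in \cite{DS,CJ} weight the law of the field by $m$, which requires a first moment. We use only estimates that remain valid at $\bc$. Let
\[
\zeta(p)=\Big(d+\frac{\beta^2}2\Big)p-\frac{\beta^2}2p^2 .
\]
This function maps $[0,1]$ onto $[0,d]$, and $\zeta'>0$ on $[0,1)$. For a cube $W$, let $W^*$ be the concentric ball of radius $3\diam W$.

\begin{lem}\label{lem:cubes}
Let $0\le p<1$ and $\eta>0$. The following hold uniformly in the position of $W$.

(1) If $W$ has side $e^{-t}$, $t\ge1$, then $\E[m(W)^p]\le Ce^{-(\zeta(p)-\eta)t}$.

(2) If $W$ has side $e^{-t}$ and $t$ is large, then
\[
\P\big(m(W)\ge e^{-(\zeta'(p)+\eta)t},\ m(W^*)\le e^{-(\zeta'(p)-\eta)t}\big)\ge e^{-(\beta^2p^2/2+\eta)t}.
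\]

(3) If $W$ has side $2^j$, $j\ge1$, then $\P(m(W)\le1)\le C2^{-jd}$.
\end{lem}

\begin{thm}\label{thm:kpz}
Let $0<\beta\le\bc$, and let $(\kappa,K)\in[0,1]^2$ satisfy
\begin{equation}\label{eq:kpz}
\kappa=\Big(1-\frac{\beta^2}{2d}\Big)K+\frac{\beta^2}{2d}K^2 .
\end{equation}
If $\beta=\bc$, assume $\kappa>0$. Then $D$ has Euclidean scaling exponent $\kappa$ if and only if it has quantum scaling exponent $K$.
\end{thm}

By \eqref{eq:dict}, \eqref{eq:kpz} is \eqref{eq:kpz4} when $d=4$. At criticality it reads $\kappa=K^2$. We omit $\kappa=0$ there because critical chaos has no first moment, so the expectation that defines $K$ need not be finite.

\section{Proofs of Results in Section 4}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Admissibility implies that $h$ is continuous and $h(n+1)\ge h(n)/2$. The two measures differ mainly where $Y_n$ is steep, so we introduce weights that record steepness. Let $\nu\ge1$ bound the orders of the distributions in $\mathcal P$. For smooth $\varphi$, put
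\[
\Xi_n[\varphi](x)=\max_{1\le|i|\le\nu}e^{-n|i|}\sup_{B_{2e^{-n}}(x)}|\partial^i\varphi|,\qquad\Xi_n=\Xi_n[Y_n].
\]
For $Q\in\mathcal Q_n$, put
\[
\xi_Q=\sup_Q\Xi_n[Y_{n+1}-Y_n]+\sup_{z\in\mathcal Z_Q}|Y(z)-Y(x,e^{-n},\eps,\rho)| .
\]
The family $(\xi_Q)_{Q\in\mathcal Q_n}$ is independent of $\F_n$ and has range of dependence $5e^{-n}$. Its members have uniform Gaussian tails, by scaling and Lemma \ref{lem:reg}. For $z\in\mathcal Z_Q$,
\begin{equation}\label{eq:steep}
|Y(z)-Y_n(x)|\le C_2\Xi_n(x)+\xi_Q,\qquad\Xi_{n+1}(x)\le e^{-1}\Xi_n(x)+\xi_Q,
\end{equation}
and the term $C_2\Xi_n(x)$ can be omitted when $\eps=0$. Let $\lambda=2\bc C_2$ and
\[
L^\pm_n(dx)=e^{\pm\lambda\Xi_n(x)}L_n(dx).
\]
We show that both events in the lemma agree almost surely with $\{L^-_n=O(h(n))\}$.

\emph{Each event implies $L_n^-=O(h(n))$.} For the first this is clear, as $L^-_n\le L_n$. For the second, \eqref{eq:steep} gives $\tilde L_n\ge c\sum_QL^-_n(Q)e^{-\bc\xi_Q}$. By the inequalities of Jensen and Markov, $\P(\tilde L_n\ge c'L^-_n\mid\F_n)\ge\frac12$ for some $c'>0$. Suppose $L^-_n/h(n)$ is unbounded. Then for every $A$ the event $\{\sup_j\tilde L_j/h(j)>A\}$ has conditional probability at least $\frac12$ given $\F_n$ for infinitely many $n$. By L\'evy's zero--one law it occurs.

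\emph{The converse.} Let $P_{n+1}=L^+_{n+1}+\sup_{n\le s\le n+1}(L_s+\tilde L_s)$. By \eqref{eq:steep},
\[
P_{n+1}\le\sum_{Q\in\mathcal Q_n}e^{C(1+\xi_Q)}\int_Qe^{\lambda\Xi_n/2}\,dL_n .
\]
For $B,u>0$ we have $B\sqrt u\le u/4+64B^4/u$, as one sees by comparing $\sqrt u$ with $4B$. Taking $u=e^{\lambda\Xi_n}$ gives
\begin{equation}\label{eq:contract}
P_{n+1}\le\tfrac14L^+_n+\Sigma_n,\qquad\Sigma_n=\sum_{Q\in\mathcal Q_n}L^-_n(Q)\,e^{C(1+\xi_Q)} .
\end{equation}
Multiplying $h$ by a constant, it suffices to work on the event that $L^-_n\le h(n)$ for all $n\ge1$. Let $A$ be large, and suppose $L^+_1\le Ah(1)$. If $\Sigma_j\le Ah(j)$ for all $j<n$, then \eqref{eq:contract} and induction give $P_j\le4Ah(j)$ for $2\le j\le n$. In particular the event
\[
\mathcal E_n=\{L_s\le4Ah(s)\text{ for }1\le s\le n\}\in\F_n
\]
holds. So either $P_n=O(h(n))$, which is the desired conclusion, or one of the events
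\[
\mathcal E'_n=\mathcal E_n\cap\{L^-_n\le h(n),\ \Sigma_n>Ah(n)\}
\]
occurs. We claim that $\sum_n\P(\mathcal E'_n)\le CA^{-2}$. Letting $A\to\infty$ then finishes the proof.

Put $q_n=\sum_{Q\in\mathcal Q_n}L_n(Q)^2$, and condition on $\F_n$ with $L^-_n\le h(n)$. The mean of $\Sigma_n$ is at most $Ch(n)$. Splitting $\Sigma_n$ into boundedly many sums of independent terms, we see that its fourth central moment is at most $C(\sum_QL^-_n(Q)^2)^2\le Ch(n)^2q_n$. Hence
\begin{equation}\label{eq:four}
\sum_n\P(\mathcal E'_n)\le CA^{-4}\sum_nh(n)^{-2}\,\E[q_n;\mathcal E_n].
\end{equation}
Let $\tau$ be the first $s\ge1$ with $L_s\ge32Ah(s)$. As $h$ is nonincreasing, $L_s/h(s)$ is a positive continuous submartingale. It\^o's formula for its square gives
\begin{equation}\label{eq:energy}
\E\int_1^\tau h(s)^{-2}d\langle L\rangle_s\le(32A)^2 .
\end{equation}
Since $k\ge0$ and $k\ge\frac12$ near the origin, for $s\in[n,n+1]$ we have
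\[
d\langle L\rangle_s=\bc^2\iint k(e^s(x-x'))L_s(dx)L_s(dx')\,ds\ge c\sum_{Q\in\mathcal Q_n}L_s(Q)^2ds .
\]
Given $\F_n$, Jensen's inequality bounds $\log(L_s(Q)/L_n(Q))$ below by a centered Gaussian variable minus $d$. So $L_s(Q)\ge e^{-d}L_n(Q)$ with conditional probability at least $\frac12$. On $\mathcal E_n$, Doob's inequality gives $\P(\tau\le n+1\mid\F_n)\le\frac14$. Thus
\[
\E[L_s(Q)^2\one\{s<\tau\}\mid\F_n]\ge cL_n(Q)^2\quad\text{on }\mathcal E_n .
\]
By \eqref{eq:energy}, the sum on the right of \eqref{eq:four} is at most $CA^2$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
(1) For small $\eps$ we have $V_\eps\equiv\bc\Var X_\eps-X_\eps>0$ on the support of $f$. By \eqref{eq:super}, $0\le M^\beta_\eps(f)\le M^{\bc}_\eps(f)$ for all $\beta\ge\bc$. Together with \eqref{eq:reflect} this gives the upper bound. The lower bound is the term $\beta=\bc$ of the supremum. It therefore suffices to prove (2) and (3) for $M^{\bc}_\eps(f)$.

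(2) Let $\nu_\eps$ be the image of $fN^0_\eps$ under $x\mapsto V_\eps(x)/\sqrt t$. Then
\[
\sqrt t\,M^{\bc}_\eps(f)=\int_0^\infty u^{-1}\nu_\eps(du).
\]
For every $\lambda\ge0$, Theorem \ref{thm:con} gives $N^{\lambda/\sqrt t}_\eps(f)\to M'(f)$. By \eqref{eq:ED} and $\Var X_\eps=t+O(1)$, this says
\[
\int\frac{\sinh(\lambda u)}{\lambda u}\,\nu_\eps(du)\longrightarrow e^{\lambda^2/2}M'(f).
\]
The left side is the Laplace transform, at a vector of length $\lambda$, of the rotation invariant measure on $\R^3$ with radial part $\nu_\eps$. By the continuity theorem, $\nu_\eps$ converges weakly to $M'(f)$ times the law of $|\mathbf g|$, where $\mathbf g$ is a standard Gaussian vector in $\R^3$. Since $\E|\mathbf g|^{-1}=\sqrt{2/\pi}$, we get the inequality ``$\ge$'' in (2). The same argument, using the case $\eps=0$ of Lemma \ref{lem:core}, gives
\begin{equation}\label{eq:Llow}
\liminf_{s\to\infty}\sqrt s\,L_s>0 .
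\end{equation}

For the reverse inequality we control the mass near $u=0$. Let
\[
\mathcal B_b=\{Y_j(x)\le\bc j+b\text{ for all }j\in\mathbb N,\ x\in\Gamma\}.
\]
By Lemma \ref{lem:core}(1), $\P(\mathcal B_b)\to1$ as $b\to\infty$. Let $z=(x,0,e^{-n},\rho_{e^{-n}})$ and tilt $\P$ by $\sE_{\bc}(Y(z),v(z))$. By Lemma \ref{lem:reg}(1), the sequence $\bc j-Y_j(x)$, $j\le n$, becomes a standard Gaussian walk plus a bounded deterministic sequence. Its last term differs from $\bc v(z)-Y(z)$ by a Gaussian variable of bounded mean and variance. So \eqref{eq:ballot} gives, for $u_0>0$,
\[
\limsup_{n\to\infty}\sqrt n\,\E\big[\tilde L_n\{x:\bc v(z)-Y(z)\le2u_0\sqrt n\};\ \mathcal B_b\big]\le C_bu_0^2 .
\]
By \eqref{eq:couple}, it follows that $\int_0^{u_0}u^{-1}\nu_{e^{-n}}(du)\to0$ in probability as $n\to\infty$ and then $u_0\downarrow0$. Hence $\sqrt n\,M^{\bc}_{e^{-n}}(f)\to\sqrt{2/\pi}\,M'(f)$ in probability, and so almost surely along a subsequence. This proves (2).

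(3) The function $f$ lies between a positive multiple of the indicator of a cube and a finite sum of such multiples. By \eqref{eq:couple}, $M^{\bc}_\eps(\Gamma)/\tilde L_t$ stays between two positive random constants. In view of Lemma \ref{lem:compare}, it suffices to prove the test for the continuous martingale $L_s$, which tends to 0.

Suppose the integral converges. Apply Doob's inequality conditionally on $\F_T$, keep only the constraints $j\le T$ in $\mathcal B_b$, and use the first bound in \eqref{eq:ballot} under the tilted measure. This gives
\[
\P\Big(\mathcal B_b,\ \sup_{s\ge T}L_s>h(T)\Big)\le\frac{Cb}{\sqrt T\,h(T)}=\frac{Cb}{\psi(T)} .
\]
The bound is summable over the powers of 2, and $h(s)\ge h(T)/\sqrt2$ on $[T,2T]$. So $L_s=O(h(s))$ almost surely.

Suppose the integral diverges, so that $\sum_j1/\psi(4^j)=\infty$. For large $j$, let $\tau_j$ be the hitting time of $2^{-j}$ by $L$. By \eqref{eq:Llow}, there is a random $c_*\in(0,1)$ with $\tau_j\ge c_*4^j$ for all large $j$. Fix a large $A$. By optional stopping, given $\F_{\tau_j}$ the martingale reaches $A\psi(4^j)2^{-j}=Ah(4^j)$ during $[\tau_j,\tau_{j+1}]$ with probability $(2A\psi(4^j)-1)^{-1}$. By the conditional Borel--Cantelli lemma this happens for infinitely many $j$. At such a time $s$ we have $h(s)\le h(c_*4^j)\le c_*^{-1/2}h(4^j)$. Hence $\limsup L_s/h(s)\ge A\sqrt{c_*}$, and $A$ is arbitrary.
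\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cubes}]
Recall that $m=\sE_\beta(R,g)m_Y$. Let $W$ have side $e^{-t}$ and center $x_0$. By \eqref{eq:star}, on $W^*$,
\[
m(dx)=e^{\chi(x)}\,\sE_\beta(Y_t(x_0),t)\,m^{(t)}_Y(dx),
\]
where $\chi^*=\sup_{W^*}|\chi|$ has uniform Gaussian tails by Lemmas \ref{lem:reg} and \ref{lem:couple}. The last two factors are independent. H\"older's inequality with an exponent $q>1$ such that $pq<1$ gives $\E[m(W)^p]\le Ce^{-t\zeta(pq)/q}$. Taking $q$ close to 1 proves (1).

For (2), choose $C$ so that $C^{-1}\le e^{dt}m^{(t)}_Y(W)\le e^{dt}m^{(t)}_Y(W^*)\le C$ with probability at least $\frac12$. Independently, $Y_t(x_0)\in[\beta pt,\beta pt+1]$ with probability at least $ct^{-1/2}e^{-\beta^2p^2t/2}$. Remove the event $\chi^*>\eta t/2$, whose probability is at most $Ce^{-c\eta^2t^2}$. On what remains the two inequalities hold, because $\zeta'(p)=d+\beta^2/2-\beta^2p$.

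For (3), $W$ contains at least $c2^{jd}$ unit cubes whose $m_Y$-masses are independent, identically distributed and positive. By Chebyshev's inequality for the masses truncated at 1, $m_Y(W)\ge c'2^{jd}$ outside an event of probability $C2^{-jd}$. Also $\sup_W|R|\le j^{3/4}$ outside an event of probability $C2^{jd}e^{-cj^{3/2}}$. For large $j$ these two bounds imply $m(W)>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kpz}]
Write $\Psi(\Lambda)=\E[m(D^\Lambda)]$ for $\Lambda<1$. Let $\sn(t)$ be the number of grid cubes of side $e^{-t}$ that meet $D$, so that $\vol(D_{e^{-t}})$ is comparable to $e^{-dt}\sn(t)$. Define $p_0\in[0,1]$ by
\[
\zeta(p_0)=\limsup_{t\to\infty}t^{-1}\log\sn(t).
\]
Relation \eqref{eq:kpz} is equivalent to $d(1-\kappa)=\zeta(1-K)$. So $D$ has Euclidean exponent $\kappa$ exactly when this upper limit is a limit and $p_0=1-K$.

\emph{Lower bound.} If a cube $W$ meets $D$ and $m(W^*)\le\Lambda$, then $W\subseteq D^\Lambda$. Take $0\le p<1$, $0<\eta<\zeta'(p)$ and $\Lambda=e^{-(\zeta'(p)-\eta)t}$. Lemma \ref{lem:cubes}(2) and the identity $\zeta(p)=p\zeta'(p)+\beta^2p^2/2$ give, for large $t$,
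\[
\Psi(\Lambda)\ge\sn(t)\,e^{-(\zeta(p)+3\eta)t}\Lambda^{1-p}.
\]
Take $p=p_0$ and let $\eta\downarrow0$; if $p_0=1$, do this for $p<1$ and then let $p\uparrow1$. We obtain
\begin{equation}\label{eq:low}
\Psi(\Lambda)\ge\Lambda^{1-p_0+o(1)}
\end{equation}
along a sequence $\Lambda\downarrow0$. If $t^{-1}\log\sn(t)$ converges, \eqref{eq:low} holds for all $\Lambda\downarrow0$.

\emph{Upper bound.} Decompose $\R^d\setminus\overline D$ into dyadic Whitney cubes $W$, with $\diam W\le\dist(W,D)\le4\diam W$. If $W$ meets $D^\Lambda$, it lies in a ball of mass at most $\Lambda$. Hence, for every $p\in[0,1]$,
\[
m(W\cap D^\Lambda)\le m(W)\one\{m(W)\le\Lambda\}\le m(W)^p\Lambda^{1-p}.
\]
There are at most $C\sn(t)$ Whitney cubes of side $e^{-t}$ when $t\ge1$, and boundedly many of each larger size. By Lemma \ref{lem:cubes}(3), the larger ones contribute at most $C\Lambda$ to $\Psi(\Lambda)$ in total.

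Suppose $p_0<1$. For $p\in(p_0,1)$ and small $\eta$, Lemma \ref{lem:cubes}(1) gives $\E[m(\overline D)^p]\le C\sn(t)e^{-(\zeta(p)-\eta)t}\to0$, so $m(\overline D)=0$ almost surely. Therefore, for any function $p(t)$ with values in a fixed finite subset of $[0,1)$,
\begin{equation}\label{eq:up}
\Psi(\Lambda)\le C\Lambda+C\sum_{t\ge1,\ t\in(\log2)\mathbb Z}\sn(t)\,e^{-(\zeta(p(t))-\eta)t}\Lambda^{1-p(t)} .
\end{equation}
A constant $p(t)=p>p_0$ gives $\Psi(\Lambda)\le C\Lambda^{1-p}$.

Suppose instead $\beta<\bc$, with $p_0$ arbitrary. Fatou's lemma gives $\E[m(D_r)]\le\vol(D_r)$, and the Whitney cubes not contained in $D_r$ have side at least $cr$. So
\begin{equation}\label{eq:up2}
\Psi(\Lambda)\le\vol(D_r)+C\Lambda r^{-d},\qquad0<r\le1,
\end{equation}
and in particular $\Psi$ is bounded. Together these show that
\begin{equation}\label{eq:up3}
\Psi(\Lambda)\le\Lambda^{1-p_0+o(1)}\qquad\text{if }p_0<1\text{ or }\beta<\bc .
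\end{equation}
The direct implication follows from \eqref{eq:low} and \eqref{eq:up3}.

\emph{Converse.} Suppose $D$ has quantum exponent $K$. By \eqref{eq:low}, $K\le1-p_0$, so $p_0<1$ if $\beta=\bc$. Then \eqref{eq:up3} gives $K=1-p_0$. It remains to show that $t^{-1}\log\sn(t)$ converges. This is clear if $p_0=0$. If $p_0=1$, then \eqref{eq:up2} with $\Lambda=r^{2d}$ gives $\vol(D_r)\ge r^{o(1)}$, as required.

Let $0<p_0<1$, and suppose $\sn(t_j)\le e^{(\zeta(p_0)-2c)t_j}$ for some $c>0$ and $t_j\to\infty$. Since $\sn(t)\le C\sn(t_j)e^{d|t-t_j|}$, there is $c'\in(0,\frac12)$ such that $\sn(t)\le Ce^{(\zeta(p_0)-c)t}$ in the window $|t-t_j|\le c't_j$. Apply \eqref{eq:up} with $\Lambda=e^{-\zeta'(p_0)t_j}$ and $\eta=\omega^2$, where $\omega>0$ is small. Take $p(t)=p_0$ in the window and $p(t)=p_0+\omega\operatorname{sgn}(t-t_j)$ outside it. The window contributes at most $C\Lambda^{1-p_0}e^{-ct_j/4}$. Outside it, $\sn(t)\le Ce^{(\zeta(p_0)+\eta)t}$ shows that each term is at most
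\[
C\Lambda^{1-p_0}\exp\Big(-\omega\zeta'(p_0)|t-t_j|+\big(\tfrac{\beta^2}2+2\big)\omega^2t\Big).
\]
There $t\le(1+1/c')|t-t_j|$, so for small $\omega$ these terms sum to at most $C\Lambda^{1-p_0}e^{-c''t_j}$ with $c''>0$. The term $C\Lambda$ is also smaller than $\Lambda^{1-p_0}$ by a positive power of $\Lambda$. This contradicts $K=1-p_0$.
\end{proof}

\section{Generalizations}

\subsection*{Other log-correlated fields}
The proofs of Theorems \ref{thm:con} and \ref{thm:rate} use the field $X$ only through \eqref{eq:couple}, on one cube at a time. They therefore also apply, for test functions supported in $U$, to any centered Gaussian field on a domain $U\subseteq\R^d$ with covariance
\[
-\log|x-y|+g_0(x,y),\qquad g_0\in H^s_{\rm loc}(U\times U),\quad s>d,
\]
provided the elements of $\mathcal P$ are finite signed measures. This includes the circle averages of the planar GFF.

To check \eqref{eq:couple}, note that the covariance of $Y_\infty$ is $-\log|x-y|$ plus a smooth function. So the difference $g_1$ of the two covariances lies in $H^s_{\rm loc}(U\times U)$. By \cite[Theorem A]{JSW}, two fields with this property can be coupled on any relatively compact subdomain so that their difference $R$ is almost surely H\"older continuous. By Sobolev embedding $g_1$ is H\"older continuous too. Averaging against $\rho_\eps$ gives \eqref{eq:couple} with $g(x)=g_1(x,x)$.

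\subsection*{Higher derivatives and manifolds}
On $\R^{2n}$, Section 6 of \cite{CJ} proposes averages that involve $n-1$ radial derivatives. The Fourier transform of $d^j\sigma^0_1$ is $O(|\xi|^{j-n+1/2})$. So our theorems cover every combination $\sigma^x_\eps+\sum_{j=1}^{n-1}b_j(\eps)\eps^jd^j\sigma^x_\eps$ with bounded continuous coefficients. The fields of GJMS operators on curved manifolds, also proposed there, would need a different reference field, and we make no claim about them.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Let $\varpi$ be the probability measure with Schwartz density $(2\pi)^{-d}\hat k$. For $0<u<1$, define $F_z(u)\in L^2(\varpi)$ by
\[
F_z(u)(\xi)=\one\{u>r\}\,e^{ix\cdot\xi/u}\hat\rho(\eps\xi/u),\qquad\hat\rho(\xi)=\langle e^{i\xi\cdot},\rho\rangle .
\]
Then
\[
\E[Y(z)Y(z')]=\int_0^1\langle F_z(u),F_{z'}(u)\rangle\frac{du}u .
\]
Since $\int|\xi|^{-2a}d\varpi<\infty$,
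\begin{equation}\label{eq:F}
\|F_z(u)\|\le C(1\wedge(u/\ell))^a .
\end{equation}
Let $z,z'\in\mathcal Z_Q$ and $\Delta=d_n(z,z')\le C$. Bernstein's inequality gives $|\nabla\hat\rho|\le C\|\rho\|$, and likewise for $\rho-\rho'$, whose transform vanishes at 0. Hence $\|F_z(u)-F_{z'}(u)\|\le C\Delta e^{-n}/u$ unless $u$ lies between $r$ and $r'$. Use this bound where it is valid and $u>\sqrt\Delta\,e^{-n}$, and use \eqref{eq:F} elsewhere. We get
\[
\int_0^1\|F_z(u)-F_{z'}(u)\|\frac{du}u\le C(\Delta^{1/2}+\Delta^{a/2}+\Delta^a).
\]
As $\|F_{z''}(u)\|\le C$, this proves (1).

For (2), write $Y(z)=b(z)Y_Q+Y'(z)$ with $Y'$ independent of $Y_Q$. By (1), $|b(z)-b(z')|\le C\Delta^{a/2}/n$, and the increments of $Y'$ have standard deviation at most $C\Delta^{a/4}$. The covering numbers of $(\mathcal Z_Q,d_n)$ grow polynomially, uniformly in $Q$. Chaining and Gaussian concentration then give uniform Gaussian tails for the seminorm $O'_Q$, defined like $O_Q$ with $Y'$ in place of $Y$.

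In (3), the processes are centered with independent increments. The density of the bracket is $\langle F_z(u),F_{z'}(u)\rangle$ at $u=e^{-s}$. It is bounded by \eqref{eq:F}, and it vanishes as stated because of the supports of $k$ and $\rho$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:couple}]
The spectral densities of $X$ and $Y_\infty$ are
\[
S_X(\xi)=c_d(1+|\xi|^2)^{-d/2},\qquad S_Y(\xi)=\int_0^1u^{d-1}\hat k(u\xi)\,du .
\]
Since $k(0)=1$, the last integral taken over $(0,\infty)$ equals $c_d|\xi|^{-d}$. Hence
\[
|S_X-S_Y|\le C(1+|\xi|)^{-d-2},\qquad(\sqrt{S_X}-\sqrt{S_Y})^2\le C(1+|\xi|)^{-d-4}.
\]
Obtain $X$ and $Y_\infty$ from one white noise by the multipliers $\sqrt{S_X}$ and $\sqrt{S_Y}$, and enlarge the probability space so that it carries $(Y_s)$. Then $R=X-Y_\infty$ is stationary and Gaussian. By the second bound, $(x,\eps,\rho)\mapsto\langle R(x+\eps\,\cdot),\rho\rangle$ is Lipschitz into $L^2(\P)$, including at $\eps=0$, where it equals $R(x)$. By Kolmogorov's criterion it is almost surely locally H\"older of order $\frac12$. By the first bound,
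\[
(2\pi)^{-d}\int(S_X-S_Y)(\xi)\,|\hat\rho_\eps(\eps\xi)|^2d\xi=g+O(\eps)
\]
for a constant $g$. This proves \eqref{eq:couple} when $c_\eps=1$. Lemma \ref{lem:reg} and the Borel--Cantelli lemma give $\sup_\Gamma|Y(z)|=O(\log(1/\eps))$, so a factor $c_\eps=1+O(\eps)$ does not affect \eqref{eq:couple}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:H}]
For $\beta\ge0$ we have $\sE_\beta\le e^{y_+^2/(2v)}$, which settles the case $\Phi=\sE_{\bc}$. Put $b=\delta\sqrt v$ and $u=|V|/\sqrt v$. Since $\sE_{\bc}=e^{(y^2-V^2)/(2v)}$,
\[
|\sD_\delta|=|V|e^{y^2/(2v)}\,\frac{\sinh(bu)}{bu}\,e^{-(b^2+u^2)/2}\le C|V|e^{y^2/(2v)}\,\frac{e^{-(b-u)^2/2}}{1+bu}.
\]
The last fraction is at most $C/(1+b)$, as one sees by treating $u\ge1$ and $u<1$ separately. This gives the bound on $\sD_\delta$ for $y\ge0$. For $y<0$ we have $\sE_{\bc\pm\delta}\le1$. Hence $\delta|\sD_\delta|\le1$ and $|\sD_\delta|\le\frac12|V|(\sE_{\bc-\delta}+\sE_{\bc+\delta})\le|V|$, while $\sqrt v\le|V|$. The bounds on the derivatives follow from
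\[
\partial_y\sD_\delta=\bc\sD_\delta-\tfrac12(\sE_{\bc-\delta}+\sE_{\bc+\delta}),\qquad
\sD_\delta=-\frac12\int_{-1}^1\partial_\beta\sE_\beta\big|_{\beta=\bc+s\delta}\,ds .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:ballot}]
The first estimate is classical (see, e.g., \cite{AS}). For the second, divide the steps into three nearly equal blocks. The walk formed by the first block stays above $-b$. The time-reversed walk formed by the last block stays below $b+u$. Given these two blocks, the sum of the middle block must lie in an interval of length $b+u$. The three probabilities are at most $Cb/\sqrt n$, $C(b+u)/\sqrt n$ and $C(b+u)/\sqrt n$.
\end{proof}

\end{document}
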